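\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\cx{\mathbb C}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\Si{\Sigma}
\def\ep{\varepsilon}
\def\fo{\mathfrak o}
\def\dbar{\bar\partial}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\vir{\mathrm{vir}}
\def\ch{\mathbf c}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}

\title[A recursion for the cross-cap]{A recursion for the cross-cap: a short solution of the local Real Gromov-Witten theory of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

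\begin{document}

\begin{abstract}
In this paper we give a short proof of the Georgieva-Ionel formula, which expresses the local Real Gromov-Witten invariants of a curve as a signed sum over self-conjugate partitions. The proof covers every genus, degree, line bundle, real structure and choice of orientation data. We show that the invariants of a Real sphere with one pair of marked points satisfy two linear relations, and that these relations determine them. This replaces the computation of the signs of real covers, the Klein TQFT and the signed Frobenius-Schur indicator. We also deduce the local real Gopakumar-Vafa formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Structure theorems for the Gromov-Witten invariants of Calabi-Yau 3-folds rest on knowing what the multiple covers of a single curve contribute. In the complex case this was computed by Bryan and Pandharipande \cite{BP}, whose answer enters the proof of the Gopakumar-Vafa formula \cite{IP}. The real case, motivated by the predictions of \cite{BFM, Wal}, was solved by Georgieva and Ionel \cite{GI}. In this paper we give a simpler proof of their result.

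Let $\Si$ be a Riemann surface with an anti-holomorphic involution $c$, and let $L$ be a line bundle on it. The 3-fold $L\oplus c^*\ov L\to\Si$ carries an involution that exchanges the two summands. Its \textsf{local RGW invariants}
$$
RGW^{c,\fo}_d(\Si,L)\in\Q(t)((u))
$$
are integrals over the moduli spaces of degree $d$ real maps to $\Si$, oriented by auxiliary data $\fo$. We recall them in \S\ref{S.def}.

A degeneration breaks $\Si$ into a pair of conjugate curves, on which the theory is essentially the complex one, and a number of Real spheres. The problem is to find the contribution $U$ of such a sphere, called the \textsf{cross-cap}. In \cite[\S5]{GI} this is done by orienting the covers $z\mapsto z^d$, separately for the two real structures on the sphere, and following the effect of each change of $\fo$. The authors then prove independence of $c$ and $\fo$ (\S6), build a Klein TQFT (\S\S7--8), expand $U$ in its idempotent basis by means of a signed Frobenius-Schur indicator (\S\S9, 11), and evaluate the indicator with Weyl's identity of type $B$. Later Guidoni \cite{Gu} described the signs of real Hurwitz covers in terms of monodromy, and evaluated the same indicator using the characters of the alternating group.

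We take none of these steps. In \S\ref{S.sphere} we write $U=\sum U_\rho s_\rho$ in the basis of Schur functions and make two observations.
\begin{itemize}
\item Moving one unit of the degree of $L$ from one hemisphere to the other does not change $L$. However, it multiplies $U_\rho$ by $e^{\ct(\rho)u}$, where $\ct(\rho)$ is the total content of $\rho$. Hence $U_\rho=0$ unless $\ct(\rho)=0$.
\item By a dimension count, $\partial\log U/\partial p_1$ is an affine function of the power sum $p_1$. This is a linear relation among the coefficients $U_\rho$ of neighboring Young diagrams.
\end{itemize}
The boxes that can be added to a diagram have distinct contents, so these two facts determine $U$ recursively from its degree 1 term, which is $\pm1$. The self-conjugate partitions and their signs come out of the recursion. The argument never distinguishes between real structures or between choices of orientation data.

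We start from the definition of the invariants, including the standard properties of the virtual class listed in \S\ref{S.def}. Beyond this we quote four geometric results, each of which is also an external input to \cite{GI}: the complex theory \cite{BP}, the splitting formula \cite{GI2}, one sign on the Deligne-Mumford space \cite{GZ2}, and Mumford's relation \cite{Mu}. We keep three short arguments from \cite{GI} and give them in full. These are the comparison for doublets (\S\ref{S.doublet}), the vanishing of Hodge classes (in Lemma~\ref{L.pieri}) and the way of cutting $\Si$ (\S\ref{S.solve}). What is new is Lemma~\ref{L.content} and the recursion it makes possible. The factor $e^{\ct(\rho)u}$ is familiar as the framing factor of the topological vertex \cite{AKMV}, and relation \eqref{e.ode} is a signed form of one that Stanley \cite{St} used for the sum of all partitions.

For a partition $\rho$, let $\rho'$ be its conjugate, $r(\rho)$ the number of its diagonal boxes, and $h(\square)$ the hook length of a box. Put
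\begin{equation}\label{e.notation}
h_\rho=\prod_{\square\in\rho}h(\square),\qquad
H_\rho=\prod_{\square\in\rho}2\sinh\tfrac{h(\square)u}{2},\qquad
\ep_\rho=\begin{cases}(-1)^{(|\rho|-r(\rho))/2}&\text{if }\rho=\rho',\\ 0&\text{if }\rho\ne\rho'.\end{cases}
\end{equation}
Let $\sgn(\fo)=\pm1$ be the sign that $\fo$ gives to the identity map of $\Si$. The canonical invariants of \cite{GI} are $RGW_d(\Si,L)=\sgn(\fo)^d\,RGW_d^{c,\fo}(\Si,L)$. In \S\ref{S.solve} we prove the following, which is \cite[Theorems 1.1 and 9.13]{GI} since $h_\rho=d!/\dim\rho$.

\begin{theorem}[Closed formula]\label{T.main}
Let $(\Si,c)$ be a connected symmetric surface of genus $g$, $\fo$ any twisted orientation data on it, and $L$ a line bundle of degree $k$. Then for all $d\ge1$,
$$
RGW^{c,\fo}_d(\Si,L)=\sgn(\fo)^d\;t^{d(g-1-k)}\sum_{\substack{\rho\vdash d\\ \rho=\rho'}}\ep_\rho^{\,g-1}\,h_\rho^{\,g-1-k}\,H_\rho^{\,k}.
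$$
In particular $RGW_d(\Si,L)$ does not depend on $c$ or $\fo$, and in the Calabi-Yau case $k=g-1$ it equals $\sum_{\rho=\rho'}(\ep_\rho H_\rho)^{g-1}$.
\end{theorem}

Let $CRGW_d(\Si,L)$ be the part of $RGW_d(\Si,L)$ that comes from connected domains. In \S\ref{S.GV} we recover \cite[Theorems 1.2 and 10.1]{GI} as well.

\begin{theorem}[Local real GV formula]\label{T.GV}
If $k=g-1$, then
$$
\sum_{d\ge1}CRGW_d(\Si,L)\,q^d=\sum_{d\ge1,\,h\ge0}n^\R_{d,h}(g)\sum_{m\ \mathrm{odd}}\tfrac1m\big(2\sinh\tfrac{mu}2\big)^{h-1}q^{md}
$$
for integers $n^\R_{d,h}(g)$. For each $d$ only finitely many of them are nonzero, and they are congruent mod $2$ to the complex BPS numbers $n^\cx_{d,h}(g)$. Moreover $n^\R_{d,h}(0)=\delta_{d,1}\delta_{h,0}$, $n^\R_{d,h}(1)=(-1)^{d-1}\delta_{h,1}$ and $n^\R_{1,h}(g)=\delta_{h,g}$.
\end{theorem}

\section{Real moduli spaces and local invariants}\label{S.def}

This section recalls the definitions of \cite[\S2]{GI} and packages the relative invariants as symmetric functions. The orientations and virtual classes are constructed in \cite{GZ1, GI2}.

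\subsection{Partitions and symmetric functions}
A partition $\mu=(1^{m_1}2^{m_2}\cdots)$ has size $|\mu|$ and length $\ell(\mu)$, and $\zeta(\mu)=\prod_j m_j!\,j^{m_j}$. The \textsf{total content} of $\rho$ is $\ct(\rho)=\sum_{(i,j)\in\rho}(j-i)$, so that $\ct(\rho')=-\ct(\rho)$. Let $p_\mu=\prod_i p_{\mu_i}$ be the power sums and $s_\rho$ the Schur functions. The $s_\rho$ are orthonormal for the inner product
\begin{equation}\label{e.hall}
\langle p_\lambda,p_\mu\rangle=\zeta(\lambda)\,\delta_{\lambda\mu}.
\end{equation}
The Pieri rule and its adjoint \cite[I.5]{Mac} say that
\begin{equation}\label{e.pieri}
p_1s_\nu=\sum_{\rho=\nu+\square}s_\rho,\qquad \frac{\partial s_\nu}{\partial p_1}=\sum_{\mu=\nu-\square}s_\mu,
\end{equation}
where the sums are over all ways of adding or removing one box.

\subsection{Real maps and their orientations}
A \textsf{symmetric surface} $(\Si,c)$ is a closed Riemann surface, not necessarily connected, with an anti-holomorphic involution. It is a \textsf{doublet} if it consists of two components exchanged by $c$. We allow $n\ge0$ pairs of marked points $x_i^+\ne x_i^-=c(x_i^+)$, and we call $x_i^+$ \textsf{positive}. The symbol $T\Si$ denotes the tangent bundle twisted down by the marked points.

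Let $\vec\mu=(\mu^1,\dots,\mu^n)$ be partitions of $d$. The space $\ov\M^\R_{d,\chi}(\Si)_{\vec\mu}$ parametrizes degree $d$ stable relative maps $f:(C,\sigma)\to(\Si,c)$ with $f\circ\sigma=c\circ f$ and with profile $\mu^i$ over $x_i^\pm$. Here $\chi=2\chi(\O_C)$ and the contact points are unordered. The domain may be disconnected, but $f$ contracts none of its connected components. The real virtual dimension is
\begin{equation}\label{e.dim}
b=d\chi(\Si)-\chi-2\sum_i\big(d-\ell(\mu^i)\big).
\end{equation}

\textsf{Twisted orientation data} is a triple $\fo=(\Theta,\psi,\mathfrak s)$. Here $\Theta$ is a complex line bundle on $\Si$, $\psi$ is a homotopy class of Real trivializations of the top exterior power of
$$
V=T\Si\oplus\Theta\oplus c^*\ov\Theta,
$$
and $\mathfrak s$ is a compatible spin structure on the real part of $V$ over the fixed locus $\Si^c$. If $\Si$ is connected, unmarked and of genus $g$, this forces $\deg\Theta=g-1$.

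For a Real bundle $E$ on $C$, let $\det(E)$ be the determinant line of $\dbar$ acting on invariant sections. After stabilizing the domain, the orientation line of the moduli space is $\det(f^*T\Si)\otimes\det T\ov{\R\M}$, where $\ov{\R\M}$ is the real Deligne-Mumford space. It is oriented in three steps.
\begin{itemize}
\item[(O1)] The data $\fo$ trivializes $f^*V$ up to homotopy, so $\det(f^*V)\cong\det(\cx)^{\otimes3}$.
\item[(O2)] Invariant sections of $f^*(\Theta\oplus c^*\ov\Theta)$ project isomorphically onto the complex vector space of all sections of $f^*\Theta$. This orients $\det(f^*(\Theta\oplus c^*\ov\Theta))$. Orienting $\det(\cx)^{\otimes2}$ as a square, we obtain $\det(f^*T\Si)\cong\det(\cx)$.
\item[(O3)] The line $\det(\cx)\otimes\det T\ov{\R\M}$ has the canonical orientation of \cite{GZ1}.
\end{itemize}

The resulting virtual class is deformation invariant. Every real map is a disjoint union of maps whose domains are connected or doublets. As in \cite[Remark 2.4]{GI}, the virtual class on such unions is the product of the (even-dimensional) classes of the pieces, modulo permutations. We call this the \textsf{product rule}.\footnote{We take this rule as part of the setup of \cite{GI}. For targets of arbitrary dimension, disjoint unions can introduce signs; see \cite{GZ3}.}

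\subsection{The local invariants}
For a complex line bundle $L$ on $\Si$, let $I_L$ be the index bundle, the class in complex $K$-theory with fiber $H^0(C,f^*L)-H^1(C,f^*L)$. Writing $\ch$ for the total Chern class, we set
\begin{equation}\label{e.Z}
Z_d(\Si,L)=\sum_{\chi,\vec\mu}u^{b/2+d\deg L}\Big(\int_{[\ov\M^\R_{d,\chi}(\Si)_{\vec\mu}]^{\vir,\fo}}\ch(-I_L)\Big)\,p_{\mu^1}\otimes\dots\otimes p_{\mu^n}.
\end{equation}
We suppress $c$ and $\fo$ from the notation. This series depends on $L$ only through its degrees on the components of $\Si$. By the product rule, it turns disjoint unions of symmetric surfaces into tensor products.

For $\Si$ connected and unmarked, $RGW^{c,\fo}_d(\Si,L)$ is defined by the same sum with $\ch$ replaced by the $U(1)$-equivariant Euler class, whose parameter is $t$. If $\Si$ has genus $g$ and $\deg L=k$, the rank of $-I_L$ exceeds $b/2$ by $d(g-1-k)$. Therefore
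\begin{equation}\label{e.t}
RGW^{c,\fo}_d(\Si,L)=t^{d(g-1-k)}Z_d(\Si,L).
\end{equation}

\section{Doublets and the complex theory}\label{S.doublet}

In this section we state the result of \cite{BP} in the form we need and transfer it to doublets, following \cite[\S3]{GI}.

\subsection{The complex invariants}
Let $S$ be a connected curve of genus $g_0$ with $n$ marked points, and let $L_1,L_2$ be line bundles of degrees $k_1,k_2$ on it. Let $\ov\M_{d,\chi}(S)_{\vec\mu}$ be the usual space of relative stable maps with possibly disconnected domains, and $b_\cx$ its complex virtual dimension. Put
$$
G_d(g_0,n\,|\,k_1,k_2)=\sum_{\chi,\vec\mu}u^{b_\cx+d(k_1+k_2)}\Big(\int_{[\ov\M_{d,\chi}(S)_{\vec\mu}]^\vir}\ch(-I_{L_1}-I_{L_2}^\vee)\Big)\,p_{\mu^1}\otimes\dots\otimes p_{\mu^n}.
$$

\begin{theorem}[{\cite[\S7]{BP}}]\label{T.BP}
With the notation \eqref{e.notation},
$$
G_d(g_0,n\,|\,k_1,k_2)=\sum_{\rho\vdash d}h_\rho^{\,2g_0-2+n}\Big(\frac{H_\rho}{h_\rho}\Big)^{k_1+k_2}e^{(k_1-k_2)\ct(\rho)u/2}\;s_\rho^{\otimes n}.
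$$
\end{theorem}

To match the notation of \cite{BP}, take the torus weights $(t_1,t_2)=(i,-i)$, replace $u$ by $iu$, and multiply by $(-1)^{dk_2}$. Then $GW_d(g_0|k_1,k_2)_{\vec\mu}$ becomes the coefficient of $p_{\mu^1}\otimes\dots\otimes p_{\mu^n}$ above. Under $e_\mu=p_\mu/\zeta(\mu)$, the idempotents found there are the elements $s_\rho/h_\rho$. On $s_\rho$ the genus-adding operator has eigenvalue $h_\rho^2$, and the two level-lowering operators have eigenvalues $e^{\mp\ct(\rho)u/2}h_\rho/H_\rho$.

\subsection{Doubling a map}
Assume that either $\Si=S\sqcup c(S)$ is a doublet with all positive points on $S$, or $\Si=S$ is connected and unmarked. A degree $d$ map $f_1:C_1\to S$ with connected domain extends uniquely to a real map $f$ on the doublet $C=C_1\sqcup C_2$, where $C_2=\ov{C_1}$. This identifies the complex moduli space, together with its deformation theory, with the space of real maps from doublets having a chosen component over $S$.

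\begin{lemma}\label{L.doublet}
Under this identification:
\begin{itemize}
\item[(i)] $I_L=I_{L_1}+I_{L_2}^\vee$, where $L_1=L|_S$ and $L_2=(c^*\ov L)|_S$;
\item[(ii)] the orientation given by $\fo$ is $(-1)^{d\theta}$ times the complex one, where $\theta=\deg\Theta|_{c(S)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Composition with $\sigma$ is a conjugate-linear isomorphism from the $\dbar$-complex of $f^*L|_{C_2}$ to that of $f_1^*L_2$. The conjugate of a bundle is isomorphic to its dual, so (i) follows.

For (ii) it suffices to compare the orientations over smooth domains. Let $g_1$ be the genus of $C_1$. Restriction to $C_1$ gives a complex orientation to every line in (O1)--(O3). The isomorphism (O1) is complex linear, and the orientation of $\det(\cx)^{\otimes2}$ as a square is its complex one. By the previous paragraph, the projection in (O2) is complex linear on sections of $f_1^*\Theta$ and conjugate-linear on sections of $f_1^*c^*\ov\Theta$. The latter bundle has index $d\theta+1-g_1$, so (O2) contributes $(-1)^{d\theta+1-g_1}$. Finally, \cite[Lemma 3.2]{GZ2} states that when all positive marked points lie on $C_1$, the orientation (O3) is $(-1)^{1-g_1}$ times the complex one. The product of the two signs is $(-1)^{d\theta}$.
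\end{proof}

The domain of a real map to a doublet is a union of doublets, each with exactly one component over $S$. Since $b=2b_\cx$ and $\deg L_2=\deg L|_{c(S)}$, the product rule gives the following.

\begin{cor}\label{C.doublet}
Let $\Si=S\sqcup c(S)$, where $S$ has genus $g_0$ and carries all $n$ positive points. If $L$ has degree $k_1$ on $S$ and $k_2$ on $c(S)$, then
$$
Z_d(\Si,L)=(-1)^{d\theta}\,G_d(g_0,n\,|\,k_1,k_2),
$$
where $\theta$ depends only on $\fo$.
\end{cor}

\section{The splitting formula}\label{S.split}

Let $\gamma^+$ and $\gamma^-=c(\gamma^+)$ be disjoint circles in $\Si$ that avoid the marked points. Collapsing them produces a nodal curve $\Si_0$, and $\Si$ deforms to a smooth fiber of the family $\mathcal F$ of smoothings of $\Si_0$. The normalization $\wt\Si$ of $\Si_0$ has two new pairs of marked points, whose positive points come from $\gamma^+$.

\begin{theorem}[{\cite[Theorem 0.1]{GI2}}]\label{T.split}
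Fix a complex line bundle and twisted orientation data on $\mathcal F$. Let $(L,\fo)$ and $(\wt L,\wt\fo)$ be their pullbacks to $\Si$ and $\wt\Si$. Then $Z_d(\Si,L)$ is obtained from $Z_d(\wt\Si,\wt L)$ by contracting the two new tensor factors with the inner product \eqref{e.hall}.
\end{theorem}

\begin{rem}\label{R.split}
In this theorem $\fo$ and $\wt L$ can be prescribed arbitrarily and independently of each other. Since $\mathcal F$ retracts equivariantly onto $\Si_0$, it is enough to see that both descend to $\Si_0$. The bundle $\wt L$ descends by gluing its fibers at the nodes, and then $\deg L=\deg\wt L$. For $\fo$, trivialize $\Theta$ along $\gamma^\pm$, where $T\Si$ is already trivialized by the tangent direction. Then $\psi|_{\gamma^+}$ is a loop in $\cx^*$, which becomes contractible after twisting the trivialization of $\Theta|_{\gamma^+}$. By symmetry the same holds on $\gamma^-$, so $(\Theta,\psi)$ descends. The circles miss $\Si^c$, so $\mathfrak s$ is unaffected.
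\end{rem}

\section{The level 0 sphere}\label{S.sphere}

This section contains the main step of the proof. Let $P$ be a symmetric sphere with one pair of marked points $x^\pm$. Its real structure may or may not have fixed points, and its orientation data is arbitrary. We collect the invariants of the trivial bundle in the series
$$
U=1+\sum_{d\ge1}Z_d(P,\O)=\sum_\rho U_\rho\,s_\rho,\qquad U_\rho\in\Q[[u]].
$$

\begin{prop}\label{P.crosscap}
There is a sign $\alpha=\pm1$ such that $U_\rho=\alpha^{|\rho|}\ep_\rho$ for all partitions $\rho$.
\end{prop}

We first establish the two relations described in the introduction.

\begin{lemma}\label{L.content}
If $\ct(\rho)\ne0$, then $U_\rho=0$.
\end{lemma}

\begin{proof}
Split $P$ along small circles $\gamma^\pm$ around $x^\pm$. The result is the disjoint union of a genus 0 doublet with two pairs of marked points and a symmetric sphere $\wt P$ with one pair. Let $\wt U$ be the series of $\wt P$ for the induced orientation data. For $j\in\Z$, take $\wt L$ trivial on $\wt P$ and of degrees $(j,-j)$ on the doublet. The corresponding bundle on $P$ has degree 0, so it is trivial for every $j$. By Theorem~\ref{T.split}, Corollary~\ref{C.doublet} and Theorem~\ref{T.BP},
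$$
U_\rho=(-1)^{|\rho|\theta}\,e^{j\ct(\rho)u}\,\wt U_\rho .
$$
Neither $\theta$ nor $\wt U$ depends on $j$. Comparing $j=0$ with $j=1$ gives $U_\rho=e^{\ct(\rho)u}U_\rho$.
\end{proof}

\begin{lemma}\label{L.pieri}
There are $\alpha=\pm1$ and $\beta\in\Q$ such that
\begin{equation}\label{e.ode}
\frac{\partial U}{\partial p_1}=(\alpha+\beta p_1)\,U.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E$ be the Hodge bundle. The bundle $H^0(C,\O)$ is flat with finite monodromy, so $\ch(-I_\O)=\ch(\E^\vee)$ in rational cohomology. The involution of the domain acts conjugate-linearly on $\E$, whence $\E\cong\ov\E\cong\E^\vee$. Mumford's relation $\ch(\E)\ch(\E^\vee)=1$ \cite[\S5]{Mu}, pulled back from the complex moduli space, thus reads $\ch(\E^\vee)^2=1$. Over $\Q$ this forces $\ch(\E^\vee)=1$. So only the moduli spaces with $b=0$ contribute to $U$.

By \eqref{e.dim}, $b=2\ell(\mu)-\chi$. Each connected component of the domain has at least one point over $x^+$ and contributes at most 2 to $\chi$. If $b=0$, each component therefore has exactly one point over $x^+$. Hence $\mu=(m)$ for a connected domain and $\mu=(m,m)$ for a doublet. By the product rule,
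$$
U=\exp\sum_{m\ge1}\big(\alpha_m\,p_m+\tfrac12\beta_m\,p_m^2\big)
$$
for some $\alpha_m,\beta_m\in\Q$. This gives \eqref{e.ode} with $\alpha=\alpha_1$ and $\beta=\beta_1$. The only map counted by $\alpha_1$ is the identity of $P$. It is regular and has no automorphisms, so $\alpha_1=\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.crosscap}]
By \eqref{e.pieri}, the coefficient of $s_\nu$ in \eqref{e.ode} is the relation
\begin{equation}\label{e.rec}
\sum_{\rho=\nu+\square}U_\rho=\alpha\,U_\nu+\beta\sum_{\mu=\nu-\square}U_\mu .
\end{equation}
For $\nu=\emptyset$ it gives $U_{(1)}=\alpha$. For $\nu=(1)$ the left side vanishes by Lemma~\ref{L.content}, so $\beta=-\alpha^2=-1$.

The boxes that can be added to $\nu$ lie on distinct diagonals, so at most one $\rho$ on the left of \eqref{e.rec} has total content 0. Given $\rho\ne\emptyset$ with $\ct(\rho)=0$, let $\nu$ be $\rho$ with any corner removed. Then \eqref{e.rec} expresses $U_\rho$ through the coefficients of smaller partitions. Thus $U$ is determined by $U_\emptyset=1$, Lemma~\ref{L.content} and \eqref{e.rec}.

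The numbers $\alpha^{|\rho|}\ep_\rho$ satisfy the first two of these conditions. For them the third says that
\begin{equation}\label{e.neighbors}
\sum_{\rho=\nu+\square}\ep_\rho+\sum_{\mu=\nu-\square}\ep_\mu=\ep_\nu .
\end{equation}
To check this, note that for $\rho=\rho'$ the exponent in $\ep_\rho$ counts the boxes above the main diagonal.

\smallskip
{\sc Case 1.} Suppose $\nu=\nu'$, and let $r=r(\nu)$. A self-conjugate neighbor of $\nu$ differs from it by a box on the main diagonal. If $r\ge1$ and $\nu_r=r$, then $(r,r)$ can be removed and $(r+1,r+1)$ cannot be added. Otherwise $(r+1,r+1)$ can be added and no diagonal box can be removed. So there is exactly one such neighbor, and its sign is $\ep_\nu$.

\smallskip
{\sc Case 2.} Suppose $\nu\ne\nu'$, and let $e\ge1$ be the number of boxes of $\nu$ outside $\nu'$. The diagrams $\nu\cup\nu'$ and $\nu\cap\nu'$ are self-conjugate, of sizes $|\nu|+e$ and $|\nu|-e$. Any self-conjugate diagram containing $\nu$ contains the first, and any contained in $\nu$ is contained in the second. If $e>1$, every term of \eqref{e.neighbors} therefore vanishes. If $e=1$, the left side is $\ep_{\nu\cup\nu'}+\ep_{\nu\cap\nu'}$. These two diagrams differ by one off-diagonal box and its mirror image, so the sum is $0=\ep_\nu$.
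\end{proof}

\section{The closed formula}\label{S.solve}

It remains to cut $\Si$ into a doublet and spheres.

\begin{proof}[Proof of Theorem~\ref{T.main}]
The quotient $\Si/c$ is a compact connected surface with boundary $\Si^c$. By the classification of surfaces, we can remove a collar of each boundary circle and some disjoint M\"obius bands so that the rest is connected and orientable. The removed pieces lift to $n$ invariant annuli in $\Si$. The rest lifts to its orientation double cover, which has two components exchanged by $c$. Since $\Si$ is connected, $n\ge1$.

Split $\Si$ along the two boundary circles of each annulus, taking as $\gamma^+$ the circles that bound one fixed component. We obtain $n$ symmetric spheres as in \S\ref{S.sphere}, with series $U^{(1)},\dots,U^{(n)}$, and a doublet $S\sqcup c(S)$ with $n$ positive points on $S$. If $g_0$ is the genus of $S$, comparing Euler characteristics gives
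\begin{equation}\label{e.euler}
2g_0-2+n=g-1.
\end{equation}
Let $\wt L$ have degree $k$ on $S$ and degree 0 on all other components. We apply Theorem~\ref{T.split} $n$ times, and then Corollary~\ref{C.doublet} and Theorem~\ref{T.BP}:
$$
Z_d(\Si,L)=(-1)^{d\theta}\sum_{\rho\vdash d}h_\rho^{\,g-1-k}H_\rho^{\,k}\,e^{k\ct(\rho)u/2}\;U^{(1)}_\rho\cdots U^{(n)}_\rho .
$$
By Proposition~\ref{P.crosscap} only self-conjugate $\rho$ contribute. For these $\ct(\rho)=0$, and $\ep_\rho^{\,n}=\ep_\rho^{\,g-1}$ by \eqref{e.euler}. Hence
$$
Z_d(\Si,L)=\eta^d\sum_{\rho=\rho'}\ep_\rho^{\,g-1}h_\rho^{\,g-1-k}H_\rho^{\,k}
$$
for a sign $\eta$ that does not depend on $d$. For $d=1$ the coefficient of $u^k$ is $\eta$ on the right. On the left it is the term with $b=0$, which counts the identity map. So $\eta=\sgn(\fo)$, and \eqref{e.t} completes the proof.
\end{proof}

\begin{rem}
Littlewood's identity \cite[I.5, Example 9(c)]{Mac} states that $\sum_\rho\ep_\rho s_\rho(x)=\prod_i(1+x_i)\prod_{i<j}(1-x_ix_j)$. In terms of power sums,
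\begin{equation}\label{e.littlewood}
\sum_\rho\ep_\rho s_\rho=\exp\Big(\sum_{m\ \mathrm{odd}}\frac{p_m}m-\sum_{m\ge1}\frac{p_m^2}{2m}\Big).
\end{equation}
We did not use it above. Combined with Proposition~\ref{P.crosscap}, it evaluates the numbers $\alpha_m$ and $\beta_m$ left unknown in Lemma~\ref{L.pieri}. The values agree with the direct sign computation of \cite[Proposition 5.2]{GI}, which thus becomes a consequence.
\end{rem}

\section{The local real Gopakumar-Vafa formula}\label{S.GV}

We now deduce Theorem~\ref{T.GV}. As in \cite[\S10]{GI}, the underlying fact is that the real and complex partition functions agree mod 2. A product expansion of their ratio gives integrality, finiteness and parity together.

Let $k=g-1$ and $y=e^{u/2}$, and write $\Psi_mF(y,q)=F(y^m,q^m)$. Consider the series
$$
Z=\sum_{\rho=\rho'}(\ep_\rho H_\rho)^{g-1}q^{|\rho|},\qquad
W=\sum_\rho q^{|\rho|}\prod_{\square\in\rho}\big(2-y^{h(\square)}-y^{-h(\square)}\big)^{g-1}.
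$$
By Theorem~\ref{T.main}, $Z=1+\sum_d RGW_d(\Si,L)q^d$. By Theorem~\ref{T.BP}, $W(e^{iu},q)$ is the complex partition function, so the complex BPS numbers are defined by
\begin{equation}\label{e.cxBPS}
\log W=\sum_{m\ge1}\tfrac1m\Psi_mB,\qquad B=\sum_{d,h}n^\cx_{d,h}(g)\,(2-y-y^{-1})^{h-1}q^d .
\end{equation}

The product rule gives $\log Z=F+D$, where $F=\sum_d CRGW_d(\Si,L)q^d$ and $D$ is the contribution of doublet domains. Doublets have even degree, so $\sgn(\fo)$ does not affect $D$. Choosing a component of the doublet defines a double cover of the moduli space, to which Lemma~\ref{L.doublet} applies with $\theta=g-1$. Therefore
$$
e^{2D}=1+\sum_{d\ge1}(-1)^{d(g-1)}G_d(g,0\,|\,g-1,g-1)\,q^{2d}=\Psi_2W,
$$
and so
\begin{equation}\label{e.F}
F=\log Z-\tfrac12\Psi_2\log W=\log(Z/W)+\sum_{m\ \mathrm{odd}}\tfrac1m\Psi_mB .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.GV}]
Solving order by order in $q$, we find a unique series $N$ with $F=\sum_{m\ \mathrm{odd}}\frac1m\Psi_mN$. We must show that $N=\sum n^\R_{d,h}(g)(y-y^{-1})^{h-1}q^d$, with coefficients as in the statement.

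\smallskip
{\sc Case 1.} Suppose $g\ge1$, and let $A=q\,\Z[y^{\pm1}][[q]]$. Both $Z$ and $W$ lie in the multiplicative group $1+A$. Let $x$ range over the monomials $y^jq^d$ with $d\ge1$. Removing the terms of lowest order in $q$ one after another, we can write $W=\prod_x(1-x)^{-B_x}$ with $\sum B_x\,x\in A$. Taking logarithms shows that this sum is $B$. It is invariant under $y\mapsto y^{-1}$ because $W$ is, so its coefficients lie in $\Z[2-y-y^{-1}]$.

The partitions $\rho$ and $\rho'$ contribute equally to $W$, and $y^h-y^{-h}\equiv2-y^h-y^{-h}$ mod 2. Hence $Z/W$ lies in the subgroup $1+2A$. This subgroup also contains $\frac{1+x}{1-x}=1+2x+2x^2+\cdots$, so the same procedure gives
$$
\frac ZW=\prod_x\Big(\frac{1+x}{1-x}\Big)^{K_x},\qquad K=\sum_xK_x\,x\in A .
$$
Thus $\log(Z/W)=\sum_{m\ \mathrm{odd}}\frac2m\Psi_mK$, and \eqref{e.F} yields
\begin{equation}\label{e.N}
N=B+2K\in A .
\end{equation}

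The substitution $y\mapsto-y^{-1}$ multiplies $y^h-y^{-h}$ by $(-1)^{h+1}$, so it fixes $\Psi_2W$. It also fixes $Z$, because in a self-conjugate diagram the diagonal hook lengths are odd and the others occur in pairs. It commutes with $\Psi_m$ for odd $m$, and therefore fixes $N$. The elements of $\Z[y^{\pm1}]$ that it fixes form the ring $\Z[y-y^{-1}]$. This proves integrality and finiteness. The parity statement follows from \eqref{e.N}, since mod 2 the polynomials $y-y^{-1}$ and $2-y-y^{-1}$ coincide and have linearly independent powers.

The coefficient of $q$ in $N$ equals that in $Z$, namely $(y-y^{-1})^{g-1}$. For $g=1$ we have $Z=\prod_j(1+q^{2j-1})$ and $W=\prod_j(1-q^j)^{-1}$, so $Z/W=\prod_j\frac{1-q^{2j}}{1+q^{2j}}$. Then $N=\sum_jq^j-2\sum_jq^{2j}=\sum_d(-1)^{d-1}q^d$.

\smallskip
{\sc Case 2.} Suppose $g=0$. The specialization $p_m\mapsto q^m/(y^m-y^{-m})$ sends $s_\rho$ to $q^{|\rho|}y^{\ct(\rho)}/H_\rho$ by \cite[I.3, Example 2]{Mac}. It therefore takes \eqref{e.littlewood} to $Z$, and it takes the dual Cauchy identity \cite[I.4]{Mac}
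$$
\sum_\rho(-1)^{|\rho|}s_\rho s_{\rho'}=\exp\Big(-\sum_{m\ge1}\frac{p_m^2}m\Big)
$$
to $\Psi_2W$. Now \eqref{e.cxBPS} and \eqref{e.F} give $B=q/(2-y-y^{-1})$ and $N=q/(y-y^{-1})$. So $n^\R_{d,h}(0)=n^\cx_{d,h}(0)=\delta_{d,1}\delta_{h,0}$.
\end{proof}

\end{document}
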